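\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\cl}{\bm}
\newcommand{\mc}{\mathcal}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\mf}{\mathfrak m}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\ChowSub}{\operatorname{Chow}_{\nu}}
\newcommand{\ChowiSub}{\operatorname{Chow}_{\cl\iota,\nu}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\face}{face}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inn}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
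\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examplex}[theorem]{Example}
\newenvironment{example}{\begin{examplex}}{\hfill$\diamondsuit$\end{examplex}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Newton polygons and Chow polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fink proved that the tropical hypersurface dual to the Chow subdivision of a
cycle in a projective toric variety is the stable Minkowski sum of the
tropicalised cycle and a reflected skeleton of the ambient fan. We reprove this
by counting, in two ways, the roots of valuation zero of a polynomial in one
variable. The proof uses no orthant-shooting and no tropical intersection
theory, and it treats all ambient toric varieties and all valuations at once.
\end{abstract}
\maketitle

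\section{Introduction}\label{sec:introduction}

In two familiar situations, the length of an edge in a regular subdivision is a
number of roots.

\begin{enumerate}
\item \emph{Polynomials in one variable.} If $f=\sum_k f_ks^k$ is a nonzero
Laurent polynomial over an algebraically closed valued field, then the exponents
$k$ for which $f_k$ has least valuation span an interval. Its length is the
number of roots of $f$ of valuation zero. This is the \emph{Newton polygon rule}.

\smallskip
\item \emph{Hypersurfaces.} An edge of the subdivided Newton polytope of a
polynomial is dual to a facet of its tropical hypersurface. The length of the
edge can be found by applying (1) on a suitable coset of a one-parameter
subgroup transverse to that facet.
\end{enumerate}

For a cycle $\cl X$ of dimension $d-1$ and arbitrary codimension, the role of the
subdivided Newton polytope passes to the \emph{Chow subdivision}.\footnote{As
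in~\cite{Fink}, bold letters denote algebraic varieties and cycles, and the
corresponding italic letters their tropicalisations.} If the ambient toric
variety has polytope $Q$, the main theorem of Fink's paper
\cite[Theorem~5.1]{Fink} says that the tropical hypersurface dual to this
subdivision is $X\boxplus\mc N^d(Q)^\refl$. We prove this result, restated as
Theorem~\ref{thm:main}, by the method of~(2). Along a coset of a one-parameter
subgroup, the roots of the Chow form are the solutions of $d$ equations with
generic coefficients on $\cl X\times\Gm$ (Section~\ref{sec:Chow}). Reducing these
equations modulo the maximal ideal gives the summands of Fink's formula one by
one, with their multiplicities (Section~\ref{sec:reduction}).

The proof in \cite{Fink} starts from the orthant-shooting theorem
\cite[Theorem~2.2]{DFS}, \cite[Theorem~10.1]{Katz}, which already determines the
vertices of the Chow subdivision from~$X$. It passes from vertices to edges by a
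computation with lattice indices, and from projective space to other toric
varieties by a slicing argument. There are two later approaches to the projective
case. Tripoli~\cite{Tripoli} tropicalises the Chow hypersurface in the
Grassmannian, using the Hadamard product case of the Sturmfels--Tevelev
pushforward formula~\cite{ST}, and recovers Fink's identity on supports by taking
a linear slice. Fang \cite[Proposition~3.2]{Fang} computes with a tropical
incidence correspondence, which relies on the compatibility of tropicalisation
with intersection and pushforward. We need none of these comparison theorems.
Beyond the facts required to define the two sides, we quote only the Newton
polygon rule and Kushnirenko's theorem, and in projective space the latter is
linear algebra.

The individual devices have precedents. Tripoli restricts the Chow form to a
torus orbit \cite[Section~3]{Tripoli}, and Mumford computes weights of Chow forms
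on the product of the variety with a line \cite[Theorem~2.9]{Mumford}. D'Andrea
and Sombra~\cite{DS} use the Gauss valuation on indeterminate coefficients to
sort roots by valuation. Flatness underlies the general lifting and root counting
theorems of \cite{OP} and~\cite{HR}. In our situation it is nearly automatic,
because each equation can be solved for one of its coefficients.

\section{Tropical conventions}\label{sec:setup}

Let $T$ be a torus with character lattice $M$ and cocharacter lattice~$N$. For a
rational polyhedron $\sigma\subseteq N_\R$, let $N_\sigma$ be the lattice of
vectors of $N$ parallel to~$\sigma$, and $T_\sigma\subseteq T$ the corresponding
subtorus. Roots of polynomials and points of finite schemes are always counted
with multiplicity.

\subsection{Cycles and Minkowski sums}
We write a tropical cycle as a sum $\sum m_\sigma[\sigma]$ of rational polyhedra
of one dimension, taken up to subdivision. Its \emph{multiplicity} at a general
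point $u$ of an affine space of that dimension is $\sum_{\sigma\ni u}m_\sigma$,
and these numbers determine the cycle. Reflection and the \emph{stable Minkowski
sum} of \cite[Section~3]{Fink} are the linear and bilinear extensions of
$[\sigma]^\refl=[-\sigma]$ and
\[
[\sigma]\boxplus[\tau]=
\begin{cases}
[N_{\sigma+\tau}:N_\sigma+N_\tau]\,[\sigma+\tau]
 &\text{if }\dim(\sigma+\tau)=\dim\sigma+\dim\tau,\\
0&\text{otherwise.}
\end{cases}
\]

\subsection{Normal complexes}
Finitely many points $m\in M$ with heights $\eta_m\in\R$ induce a regular
subdivision~$\Sigma$. Its cell $\face_u\Sigma$, for $u\in N_\R$, is the convex
hull of the points minimising $\eta_m+\langle m,u\rangle$. The complex
$\mc N^e(\Sigma)$ consists of the polyhedra $\{u:F\subseteq\face_u\Sigma\}$ for
the cells $F$ of dimension at least~$e$. Its facets have codimension $e$, come
from the cells $F$ of dimension~$e$, and carry as multiplicity the normalised
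lattice volume $\vol F$. A lattice polytope is regarded as a subdivision with all
heights zero.

\subsection{Tropicalisation}
Let $\K$ be an algebraically closed field with a valuation $\nu:\K^*\to\R$,
possibly trivial, and let $\K^\circ$ and $\widetilde\K$ be its valuation ring and
residue field. Extending the valued field changes neither tropicalisations
\cite[Sections 3 and~13]{Gubler} nor the coefficients of Chow forms. We therefore
assume that $\nu(\K^*)=\R$, so that $\nu:T(\K)\to N_\R$ is onto.

Let $\cl X\subseteq T$ be an irreducible subvariety of dimension $d-1$. For each
$w\in N_\R$ choose $b_w\in T(\K)$ of valuation~$w$, and let $A_w$ be the image of
$\K^\circ[M]$ in the coordinate ring of $b_w^{-1}\cl X$. The \emph{initial
degeneration} is $\inn_w\cl X=\Spec(A_w\otimes\widetilde\K)$. The tropical variety
$X=\Trop\cl X$ is a rational polyhedral complex, pure of dimension $d-1$, with
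support $\{w:\inn_w\cl X\ne\emptyset\}$. Its cells can be chosen so that, for $w$
in the relative interior of a facet~$\sigma$,
\begin{equation}\label{eq:multiplicity}
\inn_w\cl X=\cl P\times T_\sigma
\end{equation}
with $\cl P$ a finite subscheme of a complementary subtorus. The multiplicity
$m_\sigma$ is the length of~$\cl P$. See \cite[Sections 3.3 and~3.4]{MS} for this
definition. It is extended to cycles by linearity.

\section{Chow forms in one variable}\label{sec:Chow}

Fix a projective toric variety $\cl\iota:\cl Y\hookrightarrow\PP^{n-1}$, whose
torus $T$ is embedded by $t\mapsto(t^{a_1}:\cdots:t^{a_n})$ with $a_j\in M$, and
put $Q=\conv\{a_1,\ldots,a_n\}$. If $\cl Y=\PP^{n-1}$, then $Q$ is a translate of
the standard simplex and $\mc N^d(Q)$ is the standard tropical linear space
$\mc L_{n-d-1}$. We identify a cycle on $T$ with its closure in~$\cl Y$.

We recall the Chow form; a reference is \cite[Chapters 3 and~4]{GKZ}. Let
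$c=(c_{ij})$ be a $d\times n$ matrix of indeterminates, the coordinates
on~$\Aff^{dn}$. For $\cl X\subseteq T$ irreducible of dimension $d-1$, with closure
$\overline{\cl X}\subseteq\PP^{n-1}$, the incidence variety
\[
\cl I=\{(x,c)\in\overline{\cl X}\times\Aff^{dn}:cx=0\}
\]
is a vector bundle over $\overline{\cl X}$, so it is integral of dimension $dn-1$.
It projects birationally onto a hypersurface in~$\Aff^{dn}$. Indeed, $d$ general
hyperplanes through a smooth point of $\overline{\cl X}$ cut out just that reduced
point, and a proper map with such a fibre is a closed immersion over a
neighbourhood. The irreducible equation $R(c)$ of this hypersurface is the
\emph{Chow form} of~$\cl X$. The Chow form of an effective cycle is the product of
those of its components, taken with their multiplicities.

The torus acts on matrices by $(t\cdot c)_{ij}=t^{-a_j}c_{ij}$, which translates
the linear space $\ker c$ by~$t$. Sort the terms of $R$ by weight, so that
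\[
R(t\cdot c)=\sum_{m\in M}t^mR_m(c).
\]
No monomial occurs in two different~$R_m$. We give $\K(c)$ the \emph{Gauss
valuation}, under which the valuation of a polynomial is the least valuation of a
coefficient, and we extend it to an algebraic closure $\E$ of~$\K(c)$.

\begin{definition}
The \emph{Chow subdivision} $\ChowiSub(\cl X)$ is the regular subdivision induced
by the points $m$ with $R_m\neq0$ and the heights $\nu(R_m)$. For
$\cl Y=\PP^{n-1}$ it is written $\ChowSub(\cl X)$.
\end{definition}

\begin{remark}
In \cite{Fink} the Chow form is written in the Pl\"ucker coordinates $[J]$ of
$\ker c$. Up to sign, $[J]$ is the minor of $c$ on the columns outside~$J$, of
weight $\sum_{j\in J}a_j-\sum_{j=1}^na_j$. The standard bracket monomials are
linearly independent over every field, so $\nu(R_m)$ can equally be read from the
coefficients of $R_m$ in that basis. Thus our subdivision is a translate of
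Fink's, and has the same normal complex.
\end{remark}

Now fix $u\in N_\R$ and $v\in N$, and write $s\mapsto s^v$ for the one-parameter
subgroup given by~$v$. The \emph{$v$-width} of a polytope in $M_\R$ is the length
of its image under $\langle\,\cdot\,,v\rangle$. For $\cl X$ irreducible, let
$\cl Z$ be the $\E$-scheme of solutions $(x,s)\in\cl X\times\Gm$ of
\begin{equation}\label{eq:system}
\sum_{j=1}^nc_{ij}\,(x\,b_u^{-1}s^{-v})^{a_j}=0,\qquad i=1,\ldots,d.
\end{equation}

\begin{proposition}\label{prop:width}
The $v$-width of $\face_u\ChowiSub(\cl X)$ is additive in the effective
cycle~$\cl X$. If $\cl X$ is irreducible, then $\cl Z$ is finite, and this width is
the number of points of $\cl Z$ with $\nu(s)=0$.
\end{proposition}

\begin{proof}
Consider
\[
f(s)=R(b_us^v\cdot c)=\sum_m b_u^m\,R_m(c)\,s^{\langle m,v\rangle}
\ \in\ \E[s^{\pm1}].
\]
The $R_m$ share no monomials, so the coefficient of $s^k$ has valuation
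\[
\min\{\nu(R_m)+\langle m,u\rangle:\langle m,v\rangle=k\}.
\]
By the Newton polygon rule, the width is the number of roots of $f$ of valuation
zero. This is additive in $\cl X$ because $f$ is multiplicative.

Let $\cl X$ be irreducible, and view \eqref{eq:system} and $f=0$ as equations over
$\K$ in the unknowns $(x,c,s)$ and $(c,s)$ respectively. The invertible change of
variables $(c,s)\mapsto(b_us^v\cdot c,s)$ identifies their solution schemes with a
dense open subset of $\cl I\times\Gm$ and with $\{R=0\}\times\Gm$. So forgetting
$x$ is a birational morphism between them, and both are integral of
dimension~$dn$. Proper closed subsets of either have dimension less than $dn$,
and so miss the fibre over the generic point of~$\Aff^{dn}$. The morphism is
therefore an isomorphism on these fibres. That is, $s$ identifies $\cl Z$ with
$\Spec\E[s^{\pm1}]/(f)$.
\end{proof}

\section{Counting by reduction}\label{sec:reduction}

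The next lemma is well known (compare \cite[Proposition~3.4.8]{MS}), and we
include its proof. Let $\mf$ be the maximal ideal of the valuation ring
$\E^\circ$, and $\widetilde\E=\E^\circ/\mf$.

\begin{lemma}\label{lem:reduction}
Let $C$ be a quotient ring of $\E^\circ[z_1^{\pm1},\ldots,z_r^{\pm1}]$ which is
torsion-free over~$\E^\circ$, with $C\otimes\E$ finite-dimensional. Then
$\dim_{\widetilde\E}C/\mf C$ is the number of points of $\Spec(C\otimes\E)$ at
which every $z_i$ has valuation zero.
\end{lemma}

\begin{proof}
Write $C\subseteq C\otimes\E=D_0\times D_1$, where $D_0$ is supported at the points
to be counted and $D_1$ at the others. Let $C_0$ be the image of $C$ in~$D_0$. At
each point $p$ of $\Spec D_1$, some $z\in\{z_i^{\pm1}\}$ has negative valuation,
and then $1-z/z(p)$ lies in $1+\mf C$ and vanishes at~$p$. A product $q$ of powers
of these elements is zero in~$D_1$. Any $g\in\ker(C\to C_0)$ has $qg=0$, so
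$g=(1-q)g\in\mf C$. Hence $C/\mf C=C_0/\mf C_0$.

The eigenvalues of the $z_i^{\pm1}$ on $D_0$ lie in $\E^\circ$, so by
Cayley--Hamilton $C_0$ is a finitely generated $\E^\circ$-module. Being
torsion-free over a valuation ring, it is free, and its rank is $\dim_\E D_0$.
\end{proof}

The volumes in $\mc N^d(Q)$ will come from the following classical count. See
\cite{Mondal} for a treatment in arbitrary characteristic.

\begin{theorem}[Kushnirenko \cite{Kushnirenko}]\label{thm:Kushnirenko}
On a torus $S$, take $d$ Laurent polynomials with the same support and
algebraically independent coefficients. Suppose their Newton polytope $G$ has
dimension $\dim S$. Their common zero scheme is empty if $\dim S<d$, and has length
$\vol G$ if $\dim S=d$.
\end{theorem}

Keep $\cl X$ irreducible. For $w\in N_\R$, let $\ell(w)$ be the number of points
$(x,s)$ of $\cl Z$ with $\nu(x)=w$ and $\nu(s)=0$.

\begin{proposition}\label{prop:local}\mbox{}
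\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item We have $\ell(w)=0$ unless $w$ lies in $X$ and $w-u$ lies in $\mc N^d(Q)$.
\item Suppose $w\in\relint\sigma$ and $w-u\in\relint\tau$ for facets $\sigma$ of
$X$ and $\tau$ of $\mc N^d(Q)$. Then
\[
\ell(w)=m_\sigma m_\tau\,[N:N_\sigma+N_\tau+\Z v],
\]
provided this index is finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G=\face_{w-u}Q$, and number the $a_j$ so that $a_1\in G$. Let $\tau$ be the
normal cone of~$G$; in case (b) this is the given~$\tau$. Substituting $x=b_wy$
in \eqref{eq:system} and dividing by a unit gives the equations
\[
h_i:=c_{i1}+\sum_{j>1}c_{ij}\lambda_j\,(ys^{-v})^{a_j-a_1}=0,
\qquad\text{where }\lambda_j=(b_wb_u^{-1})^{a_j-a_1}.
\]
Here $\nu(\lambda_j)\geq0$, with equality exactly when $a_j\in G$.

We claim that $C=(A_w\otimes_{\K^\circ}\E^\circ)[s^{\pm1}]/(h_1,\ldots,h_d)$ is
torsion-free over~$\E^\circ$. Solving for the $c_{i1}$ shows that
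$B=A_w[s^{\pm1}][c]/(h_1,\ldots,h_d)$ is a polynomial ring over $A_w[s^{\pm1}]$, so
it has no $\K^\circ$-torsion. The ring $\E^\circ$ is flat over $\K^\circ[c]$, since
it is torsion-free over the valuation ring of $\K(c)$, which is a localisation of
$\K^\circ[c]$. So $C=B\otimes_{\K^\circ[c]}\E^\circ$ has no $\K^\circ$-torsion
either. As $\nu(\K^*)=\R$, every element of $\E^\circ$ is a unit times an element
of~$\K^\circ$, and the claim follows.

By Lemma~\ref{lem:reduction}, $\ell(w)=\dim C/\mf C$. Modulo $\mf$ only the terms
of $h_i$ with $a_j\in G$ survive, and for these $a_j-a_1$ is a character of the
torus $T/T_\tau$, which has dimension $\dim G$. Therefore
$\Spec C/\mf C=\psi^{-1}(\cl W)$, where, over $\widetilde\E$,
\[
\psi:\inn_w\cl X\times\Gm\to T/T_\tau,\qquad(y,s)\mapsto ys^{-v},
\]
and $\cl W\subseteq T/T_\tau$ is cut out by $d$ Laurent polynomials with Newton
polytope $G-a_1$. Theorem~\ref{thm:Kushnirenko} applies to $\cl W$, because the
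residues of the $c_{ij}$ are algebraically independent over~$\widetilde\K$.

If $w\notin X$ then $\inn_w\cl X$ is empty. If $w-u\notin\mc N^d(Q)$ then
$\dim G<d$, and $\cl W$ is empty. This proves~(a). In case (b), $\cl W$ has length
$\vol G=m_\tau$, and $(t,s)\mapsto ts^{-v}$ is an isogeny
$T_\sigma\times\Gm\to T/T_\tau$ of degree $\mu=[N:N_\sigma+N_\tau+\Z v]$.
By~\eqref{eq:multiplicity}, $\psi$ is a family of translates of this isogeny
parametrised by the scheme $\cl P$ of length~$m_\sigma$. So $\psi$ is finite and
flat of degree $m_\sigma\mu$, and $\psi^{-1}(\cl W)$ has length
$m_\sigma m_\tau\mu$.
\end{proof}

\section{From root counts to Minkowski sums}\label{sec:main}

\begin{maintheorem}[Fink]\label{thm:main}
Let $\cl X$ be an effective cycle of dimension $d-1$ on $\cl Y$, all of whose
components meet~$T$, and let $X=\Trop\cl X$. Then
\[
\mc N^1(\ChowiSub(\cl X))=X\boxplus\mc N^d(Q)^\refl.
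\]
In particular, for $\cl Y=\PP^{n-1}$,
\[
\mc N^1(\ChowSub(\cl X))=X\boxplus{\mc L_{n-d-1}}^\refl.
\]
\end{maintheorem}

\begin{remark}
The condition on components is implicit in~\cite{Fink}, where tropicalisation is
taken in the torus. It is necessary: the point $(1:1:0)\in\PP^2$ has empty
tropicalisation, but its Chow polytope is a segment.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both sides have codimension~$1$. We compare their multiplicities at a general
point $u$ of an arbitrary rational affine hyperplane $H\subseteq N_\R$. Choose $v$
with $N=N_H\oplus\Z v$.

As $u$ is general in $H$, the cell $\face_u\ChowiSub(\cl X)$ is a vertex or an edge
perpendicular to~$H$. The multiplicity of the left side at $u$ is its lattice
length, which equals its $v$-width by the choice of~$v$. The right side is
additive in~$\cl X$, so by Proposition~\ref{prop:width} we may assume that $\cl X$
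is irreducible, and the left side then has multiplicity $\sum_w\ell(w)$.

Let $\sigma$ and $\tau$ be any cells of $X$ and $\mc N^d(Q)$. Then
\[
\dim(\sigma-\tau)\leq\dim\sigma+\dim\tau\leq(d-1)+(\dim T-d)=\dim H.
\]
As $u$ is general, $u\in\sigma-\tau$ forces $\sigma-\tau$ to have affine span~$H$.
Both inequalities are then equalities, so $\sigma$ and $\tau$ are facets with
independent directions, and there is exactly one $w\in\sigma$ with $w-u\in\tau$.
Moreover $w\in\relint\sigma$ and $w-u\in\relint\tau$, since by the same argument
the smallest cells containing these two points are facets. Thus the points $w$
allowed by Proposition~\ref{prop:local}(a) correspond bijectively to the pairs of
facets with $u\in\sigma-\tau$. By Proposition~\ref{prop:local}(b) and the
splitting $N=N_H\oplus\Z v$,
\[
\sum_w\ell(w)
=\sum_{\sigma,\tau\,:\,u\in\sigma-\tau}m_\sigma m_\tau\,[N_H:N_\sigma+N_\tau].
\]
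By definition this is the multiplicity of $X\boxplus\mc N^d(Q)^\refl$ at~$u$.
\end{proof}

\begin{example}
Let $\cl X\subseteq\PP^3$ be the curve $(1:z:z^2:z^4)$, so that $X$ is the line
$\sigma=\R(0,1,2,4)$ in $\R^4/\R(1,1,1,1)$ with multiplicity~$1$. Let
$\tau=\R_{\geq0}e_2$. Then $\sigma-\tau$ spans $H=\{u_1-2u_3+u_4=0\}$, and we may
take $u=-e_2$ and $v=e_1$. With $\nu(\varepsilon)=1$, the system
\eqref{eq:system} reads
\[
c_{i1}s^{-1}+c_{i2}\varepsilon z+c_{i3}z^2+c_{i4}z^4=0,\qquad i=1,2.
\]
Only $w=0$ contributes. Reduction deletes the second term, and the remaining
equations prescribe the ratio $(s^{-1}:z^2:z^4)$, which leaves two solutions. So
the Chow polytope has an edge of length~$2$ dual to $\sigma-\tau$. Up to
reflection and translation, this is the edge from $(4,0,0,4)$ to $(2,0,4,2)$ in
the secondary polytope of $\{0,1,2,4\}$.
\end{example}

\end{document}
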